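# A dimension-free Brunn–Minkowski inequality for integer flows and contingency tables

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $G=(V,E)$ be a finite directed graph without directed cycles; parallel edges are allowed. For $x\in\mathbb R^E$, let $\partial x\in\mathbb R^V$ record the outflow minus the inflow at each vertex. For $b\in\mathbb Z^V$, the *flow polytope* is
$$\Pi(b)=\{x\in\mathbb R^E \mid x\ge 0,\ \partial x=b\}.$$
Write $N(b)$ for its number of integral points. More generally, given positive weights $w=(w_e)$, put
$$T[w](b)=\sum_{x\in\Pi(b)\cap\mathbb Z^E}w^x,\qquad w^x=\prod_e w_e^{x_e}.$$
For a complete bipartite graph, $N(b)$ counts contingency tables with given margins. For a transitive tournament, it is the Kostant partition function of type $A$.

Suppose that $b=\sum_{k=1}^p\alpha_kb_k$ is a convex combination, and that $b,b_1,\dots,b_p$ are all integral. Barvinok [Ba] asked, in the language of weighted tables, whether
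$$T[w](b)\ \ge\ \prod_{k=1}^pT[w](b_k)^{\alpha_k}.\tag{0.1}$$
The analogue for volumes follows from the Brunn–Minkowski inequality. For lattice points, the case of two vectors was settled recently by Leake and Mohammadi Yekta, by extending an argument of Csikvári and Imolay [CI].

**Theorem 0.1** ([LM]). *Inequality (0.1) holds for $p=2$.*

This is proved in [LM] for all unimodular systems, and the question for general $p$ is raised again there. On a lattice, concavity along lines does not imply the inequality for longer convex combinations.

For general $p$, inequality (0.1) is known up to correction factors. For $m\times n$ tables whose positive margins have a common total $S$, Barvinok's factor is $(\kappa S/a)^{(a-1)/2}$, where $a=\min(m,n)$ and $\kappa$ is a constant [Ba]. The capacity estimates of [BLP] and [LM] compare $N$ with a log-concave function; the factor in [LM] is $\bigl(e(1+\|b\|_1)\bigr)^{|V|}$. These factors grow at least exponentially with the size of the problem, and they can be far larger than the numbers being compared.

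We prove a form of (0.1) in which the loss does not depend on the graph, the weights, the vectors $b_k$ or their number.

**Theorem 0.2.** *For every integer $q\ge 704$,*
$$T[w^{1/q}](qb)\ \ge\ \prod_{k=1}^pT[w](b_k)^{\alpha_k}.$$
*In particular, $N(qb)\ge\prod_kN(b_k)^{\alpha_k}$.*

The dilation can be traded for an exponent.

**Theorem 0.3.** *With $c=1/704$, we have*
$$T[w^{c}](b)\ \ge\ \prod_{k=1}^pT[w](b_k)^{c\,\alpha_k}.$$
*Consequently, there is a concave function $f$ on the cone $\partial(\mathbb R^E_{\ge0})$ such that*
$$\log N(b)\le f(b)\le 704\log N(b)$$
*at every integral point $b$ of this cone.*

Barvinok's question is whether $q=1$ is admissible, and we do not settle this. Our theorems answer the question up to an absolute constant, which we have not optimized. To our knowledge, they are the first bounds for arbitrary $p$ that are uniform over all graphs. For dense tables with large margins, the earlier estimates remain sharper.

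The proof is an entropy comparison. To a real flow $\theta\in\Pi(b)$ we attach a number $\Phi(\theta)$, which is a sum of three terms. They measure the cycles carrying a substantial flow, the branching of small flows, and the directed cycles along which a small flow circulates. Theorem 2.3 shows that $\Phi(\theta)$ bounds from above the entropy of any random integer flow with mean $\theta$, conditioned on its divergence. It also constructs a random integral point of $\Pi(qb)$ with mean $q\theta$ and entropy at least $\Phi(\theta)$. The main external tool is the permanent inequality of Schrijver and Gurvits, which we recall in Section 1.

**Example.** Consider $3\times3$ tables whose row sums and column sums are both $(0,0,0)$, both $(2,1,1)$, or both $(1,2,2)$. There are $1$, $7$ and $11$ of them. The average margin is $(1,1,1)$, with $6$ tables, so (0.1) reads $6^3\ge 77$. No lattice point lies strictly between two of the three margins, so Theorem 0.1 does not apply to any pair of them. The Appendix gives larger examples, in which each term of $\Phi$ can be seen separately.

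## 1. Entropy and rounding

### 1.1. Entropy

The random vectors whose entropy we consider take finitely many values. We write $H$ for entropy, use natural logarithms, and set $\mathbb N=\{0,1,2,\dots\}$.

Let $X$ take values in a set $\mathcal F\subset\mathbb N^E$, and let $u_e>0$. Gibbs' inequality states that
$$H(X)\le\log\sum_{x\in\mathcal F}u^x+\sum_e\mathbb EX_e\,\log\frac1{u_e}.\tag{1.1}$$
Equality holds when the law of $X$ is proportional to $u^x$ on $\mathcal F$. In particular, a random element of $\mathbb N$ with mean $t$ has entropy at most
$$g(t)=(1+t)\log(1+t)-t\log t.$$
The function $g$ is increasing, $g(1/4)<\log2$, and $tg'(t)\le1$. Therefore
$$g(t)\le(j+1)\log 2\qquad\text{if } t\le 2^{j-2},\ j\in\mathbb N.\tag{1.2}$$
Also, $g(t)\le t\bigl(\log\frac1{4t}+\log4+1+t\bigr)$, and $\log4+1+\frac1{64}<\log16$. Hence
$$g(t)\le 2t\log\frac1{4t}\qquad\text{if } 0<t<\tfrac1{64}.\tag{1.3}$$

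### 1.2. Rounding of flows

The following two facts are classical.

**Lemma 1.1.**

(a) *Let $y\in\mathbb R^E$ with $\partial y$ integral. There is a random $U\in\mathbb Z^E$ with $\mathbb EU=y$, $\partial U=\partial y$ and $\lfloor y\rfloor\le U\le\lceil y\rceil$.*

(b) *For $b\in\mathbb Z^V$ and $q\ge1$, each integral point of $\Pi(qb)$ is a sum of $q$ integral points of $\Pi(b)$.*

*Proof.* The matrix of $\partial$ is totally unimodular. Thus the polytope $\{u\mid\partial u=\partial y,\ \lfloor y\rfloor\le u\le\lceil y\rceil\}$ has integral vertices. It contains $y$, which gives (a).

For (b), let $x\in\Pi(qb)$ be integral. By (a), there is an integral $u\in\Pi(b)$ with $u\le\lceil x/q\rceil\le x$. Apply induction to $x-u\in\Pi((q-1)b)$. ∎

The next lemma lets us work with flows that take negative values.

**Lemma 1.2.** *Let $\theta\in\Pi(b)$ and let $q$ be a positive integer. Let $Y\in\mathbb Z^E$ be a random vector such that $\partial Y$ is constant and*
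$$Y-\mathbb EY\ge -q\theta.$$
*Then there is a random integral point $Z$ of $\Pi(qb)$ with $\mathbb EZ=q\theta$ and $H(Z)\ge H(Y)$.*

*Proof.* Put $y=q\theta-\mathbb EY$, so that $\partial y$ is integral. Take $U$ as in Lemma 1.1(a), independent of $Y$, and set $Z=Y+U$. Then $\partial Z=qb$, $\mathbb EZ=q\theta$, and $Z\ge\lfloor Y+y\rfloor\ge0$. Finally, $H(Z)\ge H(Z\mid U)=H(Y)$. ∎

### 1.3. Random perfect matchings

For $0\le t\le1$, put
$$\varphi(t)=(1-t)\log(1-t),\qquad\beta(t)=t\log\frac1t+\varphi(t).$$
We have $-t\le\varphi(t)\le0$. The function $\varphi$ is convex and vanishes at $0$, so it is superadditive. The function $\beta$ is concave on $[0,\frac12]$ and vanishes at $0$, so it is subadditive there.

Gurvits deduced the following from an inequality of Schrijver [Sc].

**Theorem 1.3** ([Gu], see also [GS]). *Let $(a_{ij})$ be a nonnegative square matrix, and let $(x_{ij})$ be a doubly stochastic matrix that vanishes wherever $a_{ij}$ does. Then*
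$$\log\operatorname{per}(a_{ij})\ge\sum_{i,j}\Bigl(x_{ij}\log\frac{a_{ij}}{x_{ij}}+\varphi(x_{ij})\Bigr).$$

**Lemma 1.4.** *Suppose that the edges $\epsilon$ of a bipartite multigraph carry numbers $x_\epsilon>0$ which sum to $1$ at every vertex. Then there is a random perfect matching which contains each $\epsilon$ with probability $x_\epsilon$ and has entropy at least $\sum_\epsilon\beta(x_\epsilon)$.*

*Proof.* For positive edge weights $a$, let $P(a)$ be the total weight of the perfect matchings. Apply Theorem 1.3 after adding up the $a_\epsilon$, and likewise the $x_\epsilon$, over each class of parallel edges. The log-sum inequality and the superadditivity of $\varphi$ give
$$\log P(a)-\sum_\epsilon x_\epsilon\log a_\epsilon\ge\sum_\epsilon\beta(x_\epsilon).$$
By Birkhoff's theorem, $x$ is the vector of marginals of some random perfect matching. By convex duality, the largest entropy of such a matching is the infimum over $a$ of the left side. ∎

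### 1.4. Acyclic flows

In this subsection, $\mathcal D$ is a finite directed graph in which loops and directed cycles are allowed. A nonnegative vector on its edges is *acyclic* if its support contains no directed cycle.

**Lemma 1.5.** *Let $Q$ be a set of nodes of $\mathcal D$ containing the tail of every edge. Let the numbers $p_e>0$ sum to $1$ over the edges leaving any node that has outgoing edges. Let $\mathcal F$ be the set of nonnegative integral vectors with a prescribed net outflow at each node of $Q$. Then*
$$\sum_{x\in\mathcal F,\ x\text{ acyclic}}p^x\le1.$$

*Proof.* We use random stacks, as in Diaconis–Fulton [DF] and Wilson [Wi]. At each node with outgoing edges, draw an infinite sequence of these edges, independently with the probabilities $p_e$.

For $x\in\mathcal F$, let $t_v(x)$ be the sum of $x$ over the edges leaving $v$. Let $\Omega_x$ be the event that, for every $v$, each edge $e$ leaving $v$ occurs exactly $x_e$ times among the first $t_v(x)$ terms drawn at $v$. Its probability is at least $p^x$. It suffices to show that these events are disjoint for distinct acyclic vectors.

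Suppose that $\Omega_x$ and $\Omega_{x'}$ both occur, with $x\neq x'$. Then $t(x)\ne t(x')$. After exchanging $x$ and $x'$ if necessary, the set $Q'=\{v\in Q\mid t_v(x)>t_v(x')\}$ is nonempty.

The vector $d=x-x'$ is nonnegative on the edges with tail in $Q'$ and nonpositive on all other edges. Its net outflow is zero at each node of $Q'$. Summing over $Q'$ shows that $d$ vanishes on every edge between $Q'$ and its complement. Hence the restriction of $d$ to the edges inside $Q'$ is a nonzero nonnegative circulation, bounded above by $x$. So $x$ is not acyclic. ∎

## 2. The entropy estimate

Throughout this section, we fix $b\in\mathbb Z^V$ and $\theta\in\Pi(b)$. We discard the edges with $\theta_e=0$; all the flows considered will vanish on them. Put $z=4\theta$.

### 2.1. Blocks

**Definition 2.1.** An edge is *light* if $z_e<1/16$, and *heavy* otherwise. A *block* is a connected component of the undirected graph formed by $V$ and the heavy edges.

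Thus heavy edges satisfy $\theta_e\ge1/64$. Let $K_0$ be the set of heavy edges, and let $K_j=\{e\mid\theta_e\ge2^{j-3}\}$ for $j\ge1$. Write $r(K_j)$ for the dimension of the cycle space of the undirected graph $(V,K_j)$. Our first quantity is
$$A=\log2\cdot\sum_{j\ge0}r(K_j).$$

Let $L$ be the set of light edges. For a block $v$, let $L^+(v)$ and $L^-(v)$ be the sets of light edges with tail, respectively head, in $v$. An edge may belong to both. Put $m_v^\pm=\sum_{e\in L^\pm(v)}z_e$. Then
$$m_v^+-m_v^-=4\sum_{i\in v}b_i\in\mathbb Z.\tag{2.1}$$
We call $v$ *small* if $m_v^+\le1$, and *large* otherwise. For $e\in L^+(v)$, set
$$p_e=\frac{z_e}{\min(m_v^+,1)}.$$
Our second quantity is
$$M=\sum_vM_v,\qquad M_v=\sum_{e\in L^+(v)}z_e\log\frac1{p_e}.$$

Fix a spanning forest $F$ of $(V,K_0)$ of maximal $\theta$-weight, and call the remaining heavy edges *chords*. By the greedy algorithm, $F\cap K_j$ is a maximal forest in $K_j$. Thus $K_j$ contains exactly $r(K_j)$ chords.

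### 2.2. Weights on cycles

Write $L=L_1\sqcup L_2$, according as the tail of an edge lies in a large or a small block. Let $\mathcal D$ be the directed graph whose nodes are the blocks and whose edges are the elements of $L_2$. The numbers $p_e$ satisfy the hypothesis of Lemma 1.5, with $Q$ the set of small blocks.

The letter $\gamma$ will range over the simple directed cycles of $\mathcal D$, including loops. Put $\pi_\gamma=\prod_{e\in\gamma}p_e$. For $s\in\mathbb R_{\ge0}^{L_2}$, put
$$n_\gamma=\pi_\gamma^2\exp\Bigl(-\sum_{e\in\gamma}s_e\Bigr),\qquad J(s)=\sum_{e\in L_2}z_es_e-\sum_\gamma\log(1-n_\gamma).$$
The function $J$ is continuous with values in $[0,\infty]$. It is finite when all $s_e>0$, and it tends to infinity with $s$. We fix a minimizer $s$, and define our third quantity by
$$\Lambda=\sum_\gamma n_\gamma\log\frac1{n_\gamma}.$$

**Lemma 2.2.** *We have $n_\gamma<1/17$ for every $\gamma$, and $\sum_{\gamma\ni e}n_\gamma\le z_e$ for every $e\in L_2$. Moreover,*
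$$\sum_{e\in L_2}\theta_es_e-\sum_\gamma\log(1-n_\gamma)\le0.65\,\Lambda.$$

*Proof.* At the minimizer all $n_\gamma<1$. Put $\nu_\gamma=n_\gamma/(1-n_\gamma)$. The first-order conditions give $\sum_{\gamma\ni e}\nu_\gamma\le z_e$, with equality when $s_e>0$. In particular $\nu_\gamma<1/16$, so $n_\gamma<1/17$ and $n_\gamma\le\nu_\gamma\le\frac{17}{16}n_\gamma$. Next,
$$\sum_e\theta_es_e=\frac14\sum_\gamma\nu_\gamma\sum_{e\in\gamma}s_e\le\frac14\sum_\gamma\nu_\gamma\log\frac1{n_\gamma},$$
while $-\log(1-n_\gamma)=\log(1+\nu_\gamma)\le\nu_\gamma$. The expression in the lemma is therefore at most
$$\frac{17}{16}\Bigl(\frac14+\frac1{\log17}\Bigr)\Lambda\le0.65\,\Lambda.\qquad∎$$

### 2.3. The main estimate

Set
$$\Phi(\theta)=A+\tfrac12M+0.65\,\Lambda.$$

**Theorem 2.3.**

(a) *Every random $X\in\mathbb N^E$ with mean $\theta$ satisfies $H(X\mid\partial X)\le\Phi(\theta)$.*

(b) *For every integer $q\ge704$, there is a random integral point $Z$ of $\Pi(qb)$ with $\mathbb EZ=q\theta$ and $H(Z)\ge\Phi(\theta)$.*

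The divergence $\partial X$ in (a) is random, and only its mean is prescribed. In (b), the divergence is constant.

It is useful to look first at two parallel edges, with $\theta=(t,t)$ and $t\ge1$. There are no light edges, and $\Phi=A=k\log2$, where $k=4+\lfloor\log_2t\rfloor$. Given $\partial X$, one coordinate of $X$ determines the other, so (a) follows from (1.2). For (b), choose $d$ uniformly from $\{0,\dots,2^k-1\}$ and apply Lemma 1.2 to $Y=(d,-d)$. In general, each binary digit of $d$ will be replaced by an element of the cycle space of $K_j$, and two further constructions will handle the light edges.

*Proof of Theorem 2.3(a).* We reveal $X$ on $L_1$, then on $L_2$, then on the heavy edges.

On $L_1$ we have $p_e=z_e$. By (1.3),
$$H(X|_{L_1})\le\sum_{e\in L_1}g(\theta_e)\le\frac12\sum_{v\text{ large}}M_v.\tag{2.2}$$

Once $\partial X$ and $X|_{L_1}$ are known, the net outflow of $X|_{L_2}$ is determined at every small block. So $X|_{L_2}$ lies in a set $\mathcal F$ as in Lemma 1.5. Put $u_e=p_e^2\exp(-s_e)$, so that $u_e\le p_e$ and $\prod_{e\in\gamma}u_e=n_\gamma$. Every element of $\mathcal F$ is the sum of an acyclic element of $\mathcal F$ and a nonnegative integral combination of cycles. Lemma 1.5 therefore gives
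$$\sum_{x\in\mathcal F}u^x\le\prod_\gamma(1-n_\gamma)^{-1}.$$
Apply (1.1) conditionally, take the average, and use Lemma 2.2. We obtain
$$H\bigl(X|_{L_2}\bigm|\partial X,\,X|_{L_1}\bigr)\le\frac12\sum_{v\text{ small}}M_v+0.65\,\Lambda.\tag{2.3}$$

Finally, $\partial X$ and the values of $X$ outside the forest $F$ determine $X$. For a chord $e$, let $j(e)$ be the largest $j$ with $e\in K_j$. Then $\theta_e<2^{j(e)-2}$. By (1.2), the remaining entropy is at most
$$\sum_{e\text{ chord}}g(\theta_e)\le\log2\sum_{e\text{ chord}}(j(e)+1)=A.\tag{2.4}$$
Adding (2.2), (2.3) and (2.4) proves (a). ∎

### 2.4. Three random flows

We now realize each term of $\Phi$ as the entropy of a random flow.

**Proposition 2.4.** *There is a random integral circulation $D$, supported on the heavy edges, with $\mathbb ED=0$, $|D_e|\le64\,\theta_e$ and $H(D)\ge A$.*

*Proof.* The set $K_j$ has $2^{r(K_j)}$ subsets in which every vertex has even degree. Each of them is the support of a circulation with nonzero values $\pm1$; fix one such circulation for each subset. Let $D_j$ be chosen uniformly among these, independently for each $j$. Let $\sigma$ be an independent uniform sign, and put
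$$D=\sigma\sum_j2^jD_j.$$
Given $\sigma$ and $D$, reduction modulo $2$ recovers the support of $D_0$, and hence $D_0$. Subtracting it and dividing by $2$, we recover $D_1$, and so on. Thus $H(D)\ge H(D\mid\sigma)=A$.

Let $j$ be the largest index with $e\in K_j$. If $j=0$, then $|D_e|\le1\le64\,\theta_e$. If $j\ge1$, then $|D_e|<2^{j+1}\le16\,\theta_e$. ∎

The other two flows are first defined on the light edges, and then extended. Choose a root in each block. For $y\in\mathbb Z^L$, let $\widehat y\in\mathbb Z^E$ be the unique extension which vanishes on the chords and has divergence zero away from the roots. Its divergence at the root of $v$ is the net outflow of $y$ from $v$. For $f\in F$, let $V_f$ be the set of vertices that $f$ separates from the root in its tree. Then
$$\widehat y_f=\pm\Bigl(\sum_{e\in L,\ \operatorname{tail}(e)\in V_f}y_e-\sum_{e\in L,\ \operatorname{head}(e)\in V_f}y_e\Bigr).\tag{2.5}$$

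The next construction cuts ordered lists into unit cells. This device is familiar from the rounding schemes of Shmoys–Tardos [ST] and Knuth [Kn].

**Proposition 2.5.** *There is a random $Y'\in\mathbb N^L$ with $\mathbb EY'_e=z_e$ and $H(Y')\ge M/2$, such that $\partial\widehat{Y'}$ is constant and*
$$|\widehat{Y'}_f-\mathbb E\widehat{Y'}_f|\le4\qquad\text{for all }f\in F.$$

*Proof.* **Construction.** Order the vertices of each block by depth-first search in $F$ from the root, so that every $V_f$ is an interval. List $L^+(v)$ in the order of the tails, and divide $[0,m_v^+)$ into consecutive intervals of lengths $z_e$ accordingly. Do the same for $L^-(v)$ and $[0,m_v^-)$, using the heads. The nonempty sets $[j-1,j)\cap[0,m_v^\pm)$, $j\ge1$, are the *outgoing* and *incoming cells* of $v$.

For each light edge $e$, we have now placed two translates of $[0,z_e)$, one at its tail and one at its head. Cut $[0,z_e)$ wherever either translate crosses an integer. Each resulting *piece* lies in one outgoing cell and one incoming cell. Distinct pieces of $e$ give distinct pairs of cells.

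Form a bipartite multigraph whose vertices are the cells and whose edges are the pieces, weighted by their lengths. By (2.1), the numbers $m_v^+$ and $m_v^-$ have the same fractional part $\tau_v$. If $\tau_v>0$, join the last outgoing cell of $v$ to its last incoming cell by an auxiliary edge of weight $1-\tau_v$.

The weights now sum to $1$ at every cell. Take the random perfect matching of Lemma 1.4, and let $Y'_e$ be the number of pieces of $e$ that it contains. Then $\mathbb EY'_e=z_e$.

**Divergence and deviation.** The net outflow of $Y'$ from $v$ is the number of outgoing cells minus the number of incoming cells, whether or not the auxiliary edge is used. Hence $\partial\widehat{Y'}$ is constant.

Suppose that an initial segment of one of our lists occupies $[0,t)$. Its pieces fill $\lfloor t\rfloor$ unit cells and meet at most $\lceil t\rceil$ cells. So the sum of $Y'$ over the segment differs from its mean $t$ by less than $1$. Each sum in (2.5) is a difference of two such sums, which gives the bound $4$.

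**The vector $Y'$ determines the matching.** Read the chosen pieces along one of the lists. The $j$-th one lies in the $j$-th cell, because only the last cell can be matched by an auxiliary edge. The $i$-th chosen piece of $e$ has rank $i+\sum_{e'}Y'_{e'}$, where $e'$ runs over the edges preceding $e$ in that list. Thus $Y'$ determines both of its cells, and hence the piece itself. The chosen pieces determine which auxiliary edges are used.

**Entropy.** By Lemma 1.4 and the subadditivity of $\beta$, we have $H(Y')\ge\sum_vB_v$, where
$$B_v=\sum_{e\in L^+(v)}\beta(z_e)+\beta(1-\tau_v).$$
Here $\beta(1-\tau)=\tau\log\tau-\varphi(\tau)$, which vanishes at $\tau=0$. We claim that $B_v\ge M_v/2$. Write $m=m_v^+$; the case $m=0$ is trivial.

If $m>1$, then $M_v\ge m\log16$. Since $\tau\log\tau\ge-0.37$ and $2\cdot1.37<\log16$,
$$B_v\ge M_v-m-0.37\ge M_v-1.37\,m\ge M_v/2.$$

If $0<m\le1$, then
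$$B_v=M_v-\Bigl(\varphi(m)-\sum_{e\in L^+(v)}\varphi(z_e)\Bigr).$$
For $m>1/2$, the bracket is at most $m$, while $M_v\ge m\log8>2m$. For $m\le1/2$, put $\psi(t)=\varphi(t)/t$. On $(0,\frac12]$ we have $\psi'(t)=\sum_{j\ge2}t^{j-2}/j\le1$. The bracket then equals
$$\sum_ez_e\bigl(\psi(m)-\psi(z_e)\bigr)\le\sum_ez_e(m-z_e)\le m\sum_ez_e\log\frac m{z_e}\le\frac{M_v}2.$$
This proves the claim in all cases. ∎

**Proposition 2.6.** *There is a random $Y''\in\{0,1\}^L$ with $\mathbb EY''_e\le z_e$ and $H(Y'')\ge0.65\,\Lambda$, such that $\partial\widehat{Y''}=0$ and $|\widehat{Y''}_f|\le1$ for all $f\in F$.*

*Proof.* Say that two cycles of $\mathcal D$ *meet* if they have a block in common. We first show that
$$\sum_{\gamma'\ne\gamma,\ \gamma'\text{ meets }\gamma}\pi_{\gamma'}\ \le\ \sum_{e\in\gamma}(1-p_e)\ \le\ \log\frac1{\pi_\gamma}.\tag{2.6}$$
A cycle $\gamma'\neq\gamma$ that meets $\gamma$ must leave some block $v$ of $\gamma$ by an edge other than the edge $e$ which $\gamma$ uses there. Consider the random walk on $\mathcal D$ started at $v$, with transition probabilities $p$. It begins by following $\gamma'$ with probability $\pi_{\gamma'}$. These events are disjoint for distinct simple cycles through $v$. So the cycles leaving $v$ by an edge other than $e$ contribute at most $1-p_e$. This proves (2.6).

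Order the cycles so that $n_\gamma$ is nondecreasing. Select each cycle $\gamma$ independently with probability $n_\gamma$. Keep a selected cycle if it meets no earlier selected cycle.

If $\gamma'$ precedes $\gamma$, then $n_{\gamma'}\le n_\gamma$ and $n_{\gamma'}\le\pi_{\gamma'}^2$, so $n_{\gamma'}\le\sqrt{n_\gamma}\,\pi_{\gamma'}$. By (2.6), the probability that $\gamma$ meets an earlier selected cycle is at most
$$\sqrt{n_\gamma}\,\log\frac1{\pi_\gamma}\le\frac12\sqrt{n_\gamma}\,\log\frac1{n_\gamma}\le\frac{\log17}{2\sqrt{17}}<0.35.$$
Here we used $n_\gamma<1/17$ and the fact that $\sqrt t\log(1/t)$ increases on $(0,1/17]$. This event is independent of the selection of $\gamma$. Hence $\gamma$ is kept with probability at least $0.65\,n_\gamma$.

Let $Y''$ be the sum of the indicator vectors of the kept cycles. These cycles have no block in common, so $Y''$ is a $0/1$ vector which determines them. A given family $\mathcal K$ is the kept family with probability at most $\prod_{\gamma\in\mathcal K}n_\gamma$. Therefore
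$$H(Y'')\ge\sum_\gamma\mathbb P(\gamma\text{ is kept})\log\frac1{n_\gamma}\ge0.65\,\Lambda.$$

Lemma 2.2 gives $\mathbb EY''_e\le z_e$. At each block, $Y''$ has either one incoming and one outgoing unit, or none. So $\partial\widehat{Y''}=0$, and (2.5) gives $|\widehat{Y''}_f|\le1$. ∎

*Proof of Theorem 2.3(b).* Take $D$, $Y'$ and $Y''$ independent, and put
$$Y=D+2\widehat{Y'}+\widehat{Y''}.$$
Its divergence is constant. On the light edges $Y=2Y'+Y''$, so $Y$ determines $Y''$, then $Y'$, and then $D$. Consequently
$$H(Y)=H(D)+H(Y')+H(Y'')\ge\Phi(\theta).$$

On a light edge, $Y_e\ge0$ and $\mathbb EY_e\le3z_e=12\,\theta_e$. On a heavy edge, $1\le64\,\theta_e$, and so
$$|Y_e-\mathbb EY_e|\le64\,\theta_e+8+2\le704\,\theta_e.$$
Thus $Y-\mathbb EY\ge-q\theta$, and Lemma 1.2 provides $Z$. ∎

## 3. Partition functions

### 3.1. The Brunn–Minkowski inequalities

*Proof of Theorem 0.2.* We may assume that all $\alpha_k$ and all $T[w](b_k)$ are positive. Let $X_k$ be a random integral point of $\Pi(b_k)$, with law proportional to $w^x$. Choose an independent index $I$ with law $\alpha$, and put $X=X_I$. Its mean $\theta$ lies in $\Pi(b)$.

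The vector $\partial X$ is a function of $I$. By the equality case of (1.1),
$$\sum_k\alpha_k\log T[w](b_k)=H(X\mid I)+\sum_e\theta_e\log w_e\le H(X\mid\partial X)+\sum_e\theta_e\log w_e.$$
Take $Z$ from Theorem 2.3(b). By both parts of that theorem, the right side is at most
$$H(Z)+\sum_e\mathbb EZ_e\,\log w_e^{1/q}.$$
By (1.1), this is at most $\log T[w^{1/q}](qb)$. ∎

*Proof of Theorem 0.3.* Lemma 1.1(b) gives $T[u](qb)\le T[u](b)^q$ for all positive weights $u$. With $q=704$ and $u=w^{1/q}$, the first assertion follows from Theorem 0.2.

For a point $a$ of the cone, let $f(a)$ be the supremum of $\sum_k\alpha_k\log N(b_k)$ over all convex combinations $a=\sum_k\alpha_kb_k$ with $N(b_k)\ge1$. Such combinations exist, because each point of $\mathbb R_{\ge0}^E$ is a convex combination of points of $\mathbb N^E$.

Since $G$ has no directed cycle, there is a linear form $\ell$ with $\ell(\partial x)\ge\sum_ex_e$ for $x\ge0$. Hence $f(a)\le|E|\log(1+\ell(a))$, so $f$ is finite. It is concave by construction. At an integral point $b$, it is at least $\log N(b)$, and it is at most $704\log N(b)$ by the first assertion. ∎

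### 3.2. Maximal entropy with a given mean

Let $S(\theta)$ be the largest entropy of a random integral point of $\Pi(b)$ with mean $\theta$. The number $\Phi(\theta)$ determines it up to an absolute factor.

**Theorem 3.1.** *For every $\theta\in\Pi(b)$,*
$$S(\theta)\le\Phi(\theta)\le704\,S(\theta).$$

*Proof.* The first inequality is a special case of Theorem 2.3(a). For the second, take $q=704$ and use Lemma 1.1(b) to write the vector $Z$ of Theorem 2.3(b) as $U_1+\dots+U_q$. Let $I$ be an independent uniform index. Then $U_I$ is a random integral point of $\Pi(b)$ with mean $\theta$, and
$$\Phi(\theta)\le H(Z)\le\sum_iH(U_i)\le q\,H(U_I)\le q\,S(\theta).\qquad∎$$

### 3.3. Tables and capacities

Let $W$ be a nonnegative matrix, and let $T(R,C;W)$ be the weighted number of tables with margins $(R,C)$, as in [Ba]. Draw an edge from row $i$ to column $j$ whenever $w_{ij}>0$. If $(R,C)=\sum_k\alpha_k(R_k,C_k)$ is an integral convex combination, Theorem 0.3 becomes
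$$T(R,C;W^{c})\ge\prod_kT(R_k,C_k;W)^{c\,\alpha_k},\qquad c=\frac1{704},$$
where the power of $W$ is taken entrywise. For a $0/1$ matrix we have $W^c=W$.

Flows with finite integral capacities $\kappa_e$ are also covered, on any directed graph. Replace each edge $e$ from $i$ to $j$ by a new vertex that receives $x_e$ from $i$ and $\kappa_e-x_e$ from $j$. The new graph has no directed cycle, and its divergence vector is linear in $(b,\kappa)$. Thus our theorems hold with the capacities varying along with $b$. In Theorem 0.2 the capacities are dilated too; in Theorem 0.3 they are not. In particular, Theorem 0.3 applies to $0/1$ matrices with prescribed margins and prescribed zero entries.

## 4. Appendix: Examples

### 4.1. Many thin strands

Take $n>64$ disjoint strands. The $i$-th strand runs from $a_i$ to $a_i'$ and consists of $k$ pairs of parallel edges in series. Add a source $o$ with an edge to each $a_i$, and a sink $o'$ with an edge from each $a'_i$. Write $\delta_v$ for the basis vector of a vertex, and put $b=\delta_o-\delta_{o'}$. Then $N(b)=n2^k$.

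The vector $b$ is the average of the $2n$ vectors
$$2(\delta_{a_i}-\delta_{a_i'}),\qquad 2(\delta_o-\delta_{a_i}+\delta_{a_i'}-\delta_{o'}),$$
which have $3^k$ flows and one flow respectively. The graph has more than $nk$ vertices. A correction factor exponential in the number of vertices therefore exceeds all these counts by far, for large $n$.

The mean flow $\theta$ equals $1/(2n)$ on the strands and $1/n$ on the other edges. All edges are light, the only large block is $\{o\}$, and $A=\Lambda=0$. We find
$$\Phi(\theta)=\tfrac12M=2\log(n/4)+2k\log2,$$
which has the same order as $\log N(b)$. Estimating the entropy edge by edge would instead give $\sum_eg(\theta_e)\ge k\log(2n)$. This is the reason for normalizing $p_e$ by the outflow of a small block.

### 4.2. A rarely used cycle

Consider $n\times n$ tables, $n\ge2$, with all margins $1$, supported on the positions $(i,i)$ and $(i,i+1)$ modulo $n$. There are two such tables. Choose the off-diagonal one with probability $\varepsilon<1/64$.

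The heavy edges are the diagonal ones, and each block has a single outgoing light edge. So $A=M=0$. The graph $\mathcal D$ is a single cycle, with $n_\gamma=4\varepsilon/(1+4\varepsilon)$. The entropy, of order $\varepsilon\log(1/\varepsilon)$, is accounted for entirely by $\Lambda$, and the estimate does not depend on $n$.

### 4.3. A system that does not come from a graph

No absolute constant works for arbitrary vector partition functions. Let $N(b)=\lfloor b/m\rfloor+1$ count the solutions of $x_1+mx_2=b$ in $\mathbb N^2$. The point $1$ is the combination of $0$ and $m$ with coefficients $1-1/m$ and $1/m$. For every $q<m$,
$$N(q)=1<2^{1/m}=N(0)^{1-1/m}N(m)^{1/m}.$$
We do not know whether Theorem 0.2 extends to all unimodular systems. The treatment of the light edges uses the graph in an essential way.
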